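\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\re}{\mathbb{R}}
\newcommand{\na}{\mathbb{N}}
\newcommand{\calS}{\mathcal{S}}

\title{A short proof of the Kato--Ito theorem on singularities for
Schr\"odinger equations with sub-quadratic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of K.~Kato and S.~Ito which describes
the wave front set of a solution to a Schr\"odinger equation with a time
dependent sub-quadratic potential by the wave packet transform of its initial
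data. Along a classical trajectory the evolution only changes the basic wave
packet, and one energy estimate keeps the new packet in a bounded subset of
the Schwartz space. No asymptotic expansion and no induction on the order of
decay are needed.
\end{abstract}

\section{Introduction}
This article concerns the Cauchy problem
\begin{equation}
\begin{cases}
 i\partial_t u+\frac12\triangle u-V(t,x)u=0, & (t,x)\in\re\times\re^n,\\
 u(0,x)=u_0(x), & x\in\re^n,
\end{cases}
\label{LS}
\end{equation}
where the equation is understood in the sense of distributions.
K.~Kato and S.~Ito \cite{KI} located all the singularities of $u(t)$ in terms
of $u_0$ for the class of potentials below. Our aim is to prove their theorem
in a simpler way.

\begin{assumption}\label{ass-V}
The potential $V\in C^\infty(\re\times\re^n)$ is real, and there is
$\rho\in[0,2)$ such that, for each multi-index $\alpha$,
\[
 |\partial_x^\alpha V(t,x)|\le C_\alpha(1+|x|)^{\rho-|\alpha|}
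 \quad\text{on }\re\times\re^n .
\]
\end{assumption}

The wave packet transform \cite{CF} of $f\in L^2(\re^n)$ with the basic wave
packet $\varphi\in\calS=\calS(\re^n)$ is
\[
 W_\varphi f(x,\xi)=\int_{\re^n}\overline{\varphi(y-x)}f(y)e^{-iy\cdot\xi}\,dy ,
\]
and $W_\varphi u(t,x,\xi)$ stands for $W_\varphi[u(t,\cdot)](x,\xi)$.

The statement requires some more notation. Given $b\in(0,1)$, we set
\[
 \varphi_\lambda(y)=\lambda^{nb/2}\varphi(\lambda^by),\qquad
 \varphi_\lambda^{(t)}=U_0(t)\varphi_\lambda,\qquad U_0(t)=e^{i(t/2)\triangle}
\]
for $\lambda\ge1$. A conic neighborhood of
$(x_0,\xi_0)\in\re^n\times(\re^n\setminus\{0\})$ is a product $K\times\Gamma$
of a neighborhood $K$ of $x_0$ and a cone $\Gamma$ which is a neighborhood of
$\xi_0$. With such a product and with $a\ge1$ we associate the set
\[
 \Omega_a=\{(\lambda,x,\xi):\ \lambda\ge1,\ x\in K,\ \xi\in\Gamma,\
 a^{-1}\le|\xi|\le a\}.
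\]
A function is said to be $O(\lambda^{-\infty})$ on $\Omega_a$ if, for every
$N\in\na$, its modulus is at most $C_N\lambda^{-N}$ on $\Omega_a$. The constant
$C_N$ may depend on $a$ and on the basic wave packet. Finally,
$x(s)=x(s;t,x,\lambda\xi)$ and $\xi(s)=\xi(s;t,x,\lambda\xi)$ denote the
classical trajectory
\begin{equation}
\begin{cases}
 \dot x(s)=\xi(s), & x(t)=x,\\
 \dot\xi(s)=-\nabla V(s,x(s)), & \xi(t)=\lambda\xi .
\end{cases}
\label{ODE}
\end{equation}

\begin{theorem}\label{main}
Let $V$ satisfy Assumption \ref{ass-V} and let
$0<b\le\min\left(\frac{2-\rho}{2},\frac12\right)$.
Let $u\in C(\re;L^2(\re^n))$ solve \eqref{LS} and let $t\in\re$.
Then $(x_0,\xi_0)\notin WF(u(t))$ if and only if $(x_0,\xi_0)$ has a conic
neighborhood $K\times\Gamma$ such that
\begin{equation}
 W_{\varphi_\lambda^{(-t)}}u_0\bigl(x(0;t,x,\lambda\xi),\xi(0;t,x,\lambda\xi)\bigr)
 =O(\lambda^{-\infty})\quad\text{on }\Omega_a
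\label{cond}
\end{equation}
for every $a\ge1$ and every $\varphi\in\calS\setminus\{0\}$.
\end{theorem}

\begin{remark}
Theorem 1.2 of \cite{KI} is the case
$b=\min\left(\frac{2-\rho}{4},\frac14\right)$. The wider range of $b$ costs
nothing in our proof.
\end{remark}

For potentials of sub-linear growth the trajectories may be replaced by
straight lines.

\begin{corollary}\label{cor}
Suppose in addition that $\rho<1$ and $b\le1-\rho$. Then Theorem \ref{main}
remains true with \eqref{cond} replaced by
\[
 W_{\varphi_\lambda^{(-t)}}u_0(x-\lambda t\xi,\lambda\xi)=O(\lambda^{-\infty})
 \quad\text{on }\Omega_a .
\]
\end{corollary}

This is stated in \cite{KI} for $b=\min\left(\frac14,1-\rho\right)$; see also
\cite{KOY}, where the case $\rho<1$ is treated with $b=\frac12$.

The microlocal study of singularities for Schr\"odinger equations includes the
work of R.~Lascar \cite{Lascar} on quasi-homogeneous wave front sets and that
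of W.~Craig, T.~Kappeler and W.~Strauss \cite{CKS} on the smoothing effect. For
time independent operators, $WF(u(t))$ was characterized through the initial
data by A.~Hassell and J.~Wunsch \cite{HW} and by S.~Nakamura \cite{Nakamura}.
Nakamura allows sub-quadratic potentials. He works with pseudo-differential
operators, a Hamilton--Jacobi equation and an Egorov theorem.

Kato and Ito \cite{KI} turn \eqref{LS} into an integral equation for the wave
packet transform and improve the decay in $\lambda$ by induction. At each stage
they expand $V$ to a high order, and they estimate the remainder by the
inversion formula, cut-offs in space, a splitting of the time interval and
integration by parts. The wave packet method has since been applied to Sobolev
wave front sets \cite{AK}, perturbed harmonic oscillators \cite{IK}, variable
coefficients \cite{KOY}, magnetic fields \cite{AM} and fractional Laplacians
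\cite{KMS}. The proofs in \cite{KOY} and \cite{KMS}, for instance, keep both
the expansion and the induction.

We instead test $u$ against the \emph{exact} solution issuing from a wave
packet. The transform at time $t$ with the packet $\varphi$ is then
\emph{equal} to the transform at time $0$ with another packet $\psi$, which
depends on $(\lambda,x,\xi)$. An energy estimate shows that $\psi$ stays
bounded in $\calS$. Since \eqref{cond} is assumed for all packets, the
Banach--Steinhaus theorem makes it uniform on bounded subsets of $\calS$, so the
dependence of $\psi$ on $(\lambda,x,\xi)$ does no harm. The two directions of
the theorem are obtained at once.

The tools have the following origins. The frame moving with a classical
trajectory is standard in the theory of coherent states \cite{Hepp,CR}. The
closest statement known to us is due to C.~Jao, R.~Killip and M.~Visan
\cite[Section 2]{JKV}. They write the exact evolution in this frame and observe
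that it is continuous on $\calS$ uniformly in the trajectory. This corresponds
to packets of a fixed size and gives no uniformity under the dilation by
$\lambda^b$. The classical operator $x+it\nabla$ and a lower bound for $|x(s)|$
are used in \cite{KI} as well. Estimates uniform in the basic wave packet appear
in the description of wave front sets by S.~Pilipovi\'c and B.~Prangoski
\cite{PP}. What we add is the bound \eqref{R-est}, which closes the energy
estimate uniformly in $\lambda$, and the observation that this estimate and
uniform boundedness already give the theorem.

\section{Preliminaries}
This section collects two standard facts and the description of the wave front
set by wave packets. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner
product and the norm of $L^2(\re^n)$, and we put
$\widehat f(\xi)=\int f(y)e^{-iy\cdot\xi}dy$ and $D_j=-i\partial_{y_j}$.
The topology of the Fr\'echet space $\calS$ is given by the norms
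\[
 \|\varphi\|_k=\sum_{l=0}^k\ \sum_{Y_1,\dots,Y_l}\|Y_1\cdots Y_l\varphi\|,
 \qquad k=0,1,2,\dots,
\]
where each $Y_i$ runs over $y_1,\dots,y_n,D_1,\dots,D_n$.

\begin{itemize}
\item[(A)] (Banach--Steinhaus, \cite[Theorem 2.6]{Rudin}.) Let $\{\ell_p\}$ be
a family of continuous conjugate-linear functionals on $\calS$ with
$\sup_p|\ell_p(\varphi)|<\infty$ for each $\varphi$. Then there are $k$ and $C$
such that $|\ell_p(\varphi)|\le C\|\varphi\|_k$ for all $p$ and $\varphi$.
\item[(B)] Under Assumption \ref{ass-V}, for any $s_1\in\re$ and $f\in\calS$
the equation in \eqref{LS} has a solution $v\in C^1(\re;\calS)$ with
$v(s_1)=f$.
\end{itemize}
Fact (B) is well known \cite{Fujiwara} and is used only qualitatively. An
elementary proof is recalled in Appendix \ref{app}.

\begin{definition}[Wave front set]\label{def-WF}
Let $f\in L^2(\re^n)$ and $\xi_0\ne0$. The point $(x_0,\xi_0)$ lies outside
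$WF(f)$ when $\widehat{\chi f}$ is rapidly decreasing in a conic neighborhood
of $\xi_0$ for some $\chi\in C_0^\infty(\re^n)$ with $\chi(x_0)\ne0$.
\end{definition}

\begin{proposition}\label{char}
Let $f\in L^2(\re^n)$ and $0<b<1$. Then $(x_0,\xi_0)\notin WF(f)$ if and only
if $(x_0,\xi_0)$ has a conic neighborhood $K\times\Gamma$ such that
$W_{\varphi_\lambda}f(x,\lambda\xi)=O(\lambda^{-\infty})$ on $\Omega_a$ for
every $a\ge1$ and every $\varphi\in\calS$.
\end{proposition}

\begin{remark}
Results of this type are due to G.~B.~Folland \cite{Folland},
T.~\=Okaji \cite{Okaji} and K.~Kato, M.~Kobayashi and S.~Ito \cite{KKI}. It is
shown in \cite{KKI} that any single $\varphi\neq0$ suffices. We need only the
easier statement above, and we include its proof.
\end{remark}

\begin{proof}[Proof of Proposition \ref{char}]
Suppose that $\chi(x_0)\ne0$ and that $\widehat{\chi f}$ is rapidly decreasing
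in a conic neighborhood $\Gamma'$ of $\xi_0$. Choose $\kappa\in C_0^\infty$ and
$r>0$ with $\kappa\chi=1$ on the ball $B(x_0,2r)$, and let $K=B(x_0,r)$. Choose
$\Gamma$ and $\varepsilon\in(0,\frac12)$ with
$B(\xi,\varepsilon|\xi|)\subset\Gamma'$ for $\xi\in\Gamma$. On $\Omega_a$ we
have
\[
 |W_{\varphi_\lambda}[(1-\kappa\chi)f](x,\lambda\xi)|
 \le C\|f\|\,\|\varphi\|_{L^2(|y|\ge r\lambda^b)}=O(\lambda^{-\infty}).
\]
The function $h(y)=\kappa(y)\overline{\varphi_\lambda(y-x)}$ satisfies
$\|\partial^\alpha h\|\le C_\alpha\lambda^{b|\alpha|}$, and
\[
 W_{\varphi_\lambda}[\kappa\chi f](x,\lambda\xi)
 =(2\pi)^{-n}\int\widehat{\chi f}(\lambda\xi-\eta)\,\widehat h(\eta)\,d\eta .
\]
Both factors are bounded in $L^2(\re^n_\eta)$. The $L^2$ norm of the first one
over $|\eta|<\varepsilon\lambda|\xi|$ is $O(\lambda^{-\infty})$. The $L^2$ norm
of the second one over $|\eta|\ge\varepsilon\lambda|\xi|$ is
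$O(\lambda^{-(1-b)k})$ for every $k$. By Schwarz's inequality the integral is
$O(\lambda^{-\infty})$.

For the converse, take $\varphi$ such that $\widehat\varphi\in C_0^\infty$ is
real, even and equal to $1$ near $0$; then $\varphi$ is real. Take
$\chi\in C_0^\infty$ supported in $K$ with $\chi(x_0)\ne0$. The Fourier
transform of $\widetilde\chi=\lambda^{nb/2}\chi*\varphi_\lambda$ is
$\widehat\chi(\eta)\widehat\varphi(\lambda^{-b}\eta)$, so that
$\|\chi-\widetilde\chi\|=O(\lambda^{-\infty})$. Hence
\[
 \widehat{\chi f}(\lambda\xi)
 =\lambda^{nb/2}\int\chi(x)W_{\varphi_\lambda}f(x,\lambda\xi)\,dx
 +\int(\chi-\widetilde\chi)(y)f(y)e^{-i\lambda y\cdot\xi}\,dy
 =O(\lambda^{-\infty})
\]
uniformly for unit vectors $\xi\in\Gamma$.
\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{main}]
The hypothesis on $b$ means that $0<b\le\frac12$ and $\rho\le2-2b$. Thus
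\begin{equation}
 |\partial_x^\alpha V(s,x)|\le C_\alpha(1+|x|)^{2-2b-|\alpha|}.
\label{V-est}
\end{equation}
Let $I$ be the closed interval with end points $0$ and $t$. Fix $a\ge1$ and a
conic neighborhood $K\times\Gamma$. We may take $K$ bounded, because the
conditions in Theorem \ref{main} and Proposition \ref{char} persist when $K$ is
made smaller. For $(\lambda,x,\xi)\in\Omega_a$ and $s\in I$, put
\[
 F_s(\varphi)=W_{\varphi_\lambda^{(s-t)}}u(s,x(s),\xi(s)),\qquad\varphi\in\calS .
\]
This is a conjugate-linear functional with
$|F_s(\varphi)|\le\|u(s)\|\,\|\varphi\|$. Note that $F_0(\varphi)$ is the left
hand side of \eqref{cond} and that
$F_t(\varphi)=W_{\varphi_\lambda}u(t,x,\lambda\xi)$. Below, constants are
independent of $(\lambda,x,\xi)\in\Omega_a$, of the times in $I$ and of
$\varphi$. We shall prove the following assertion.

\medskip\noindent
\textbf{Claim.} \emph{For $s_0,s_1\in I$, $(\lambda,x,\xi)\in\Omega_a$ and
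$\varphi\in\calS$ there is $\psi\in\calS$ such that}
\begin{equation}
 F_{s_1}(\varphi)=F_{s_0}(\psi),\qquad
 \|\psi\|_k\le C_k\|\varphi\|_k\quad(k=0,1,2,\dots).
\label{claim}
\end{equation}

The theorem follows from the Claim. Indeed, suppose that
$F_{s_0}(\varphi)=O(\lambda^{-\infty})$ on $\Omega_a$ for each $\varphi$. Fix
$N$ and apply (A) to the functionals $\lambda^NF_{s_0}$, indexed by $\Omega_a$.
Together with \eqref{claim} this gives, for some $k$,
\[
 |F_{s_1}(\varphi)|=|F_{s_0}(\psi)|\le C\lambda^{-N}\|\psi\|_k
 \le CC_k\lambda^{-N}\|\varphi\|_k .
\]
Taking $(s_0,s_1)=(0,t)$ and $(t,0)$, we see that \eqref{cond} holds for all
$\varphi$ if and only if
$W_{\varphi_\lambda}u(t,x,\lambda\xi)=O(\lambda^{-\infty})$ on $\Omega_a$ for
all $\varphi$. Proposition \ref{char} then yields the theorem.

We prove the Claim in three steps. Step 1 defines $\psi$, Step 2 bounds the
potential seen from the trajectory, and Step 3 bounds $\psi$.

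\medskip
(Step 1) By (B), there is a solution $v\in C^1(\re;\calS)$ of the equation in
\eqref{LS} with
$v(s_1,y)=e^{iy\cdot\xi(s_1)}\varphi_\lambda^{(s_1-t)}(y-x(s_1))$. Define
$g\in C^1(I;\calS)$ and $\psi_s\in\calS$ by
\[
 v(s,y)=e^{iy\cdot\xi(s)}g(s,y-x(s)),\qquad g(s)=(\psi_s)_\lambda^{(s-t)} .
\]
Then $\psi_{s_1}=\varphi$ and $F_s(\psi_s)=(u(s),v(s))$. This inner product does
not depend on $s$, since $u\in C^1(\re;\calS')$ and $v\in C^1(\re;\calS)$ solve
the same equation and $V$ is real. So the equality in \eqref{claim} holds with
$\psi=\psi_{s_0}$.

Substituting $v$ into the equation and using $\dot x(s)=\xi(s)$, we find
\begin{equation}
\begin{gathered}
 i\partial_sg+\tfrac12\triangle g=Rg,\\
 R(s,y)=V(s,x(s)+y)+\dot\xi(s)\cdot(x(s)+y)+\tfrac12|\xi(s)|^2 .
\end{gathered}
\label{g-eq}
\end{equation}
The function $R$ is real, and by \eqref{ODE}
\[
 \nabla R(s,y)=\nabla V(s,x(s)+y)-\nabla V(s,x(s)).
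\]

(Step 2) Put
\[
 \tau=s-t,\qquad m=1+|x(s)|,\qquad w=\lambda^{-b}+|\tau|\lambda^b .
\]
The number $w$ is the width of the freely evolved packet
$\varphi_\lambda^{(\tau)}$. We first compare it with $m$. As $\nabla V$ grows at
most linearly, Gronwall's inequality applied to \eqref{ODE} gives
$|x(s)|\le C\lambda$ on $I$. By \eqref{V-est} we get
$|\ddot x(s)|\le C\lambda^{1-2b}$, hence
$|x(s)-x-\tau\lambda\xi|\le C\lambda^{1-2b}|\tau|$ and
\[
 |x(s)|+|x|\ge(a^{-1}-C\lambda^{-2b})\,\lambda|\tau| .
\]
This shows that $\lambda|\tau|\le Cm$ for large $\lambda$, and for bounded
$\lambda$ the same inequality is trivial. Therefore
\begin{equation}
 w\le1+|t|^{1-b}(\lambda|\tau|)^b\le Cm^b .
\label{w-est}
\end{equation}

We deduce that
\begin{equation}
 w^{|\alpha|}|\partial_y^\alpha R(s,y)|
 \le C_\alpha\Bigl(1+\frac{|y|}{w}\Bigr)^{|\alpha|}
 \qquad\text{for }|\alpha|\ge1,\ y\in\re^n .
\label{R-est}
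\end{equation}
If $|y|\le m/2$, then $1+|x(s)+\theta y|\ge m/2$ for $0\le\theta\le1$. The mean
value theorem, \eqref{V-est} and \eqref{w-est} give
\[
 w|\nabla R|\le Cwm^{-2b}|y|\le C\frac{|y|}{w},\qquad
 w^{|\alpha|}|\partial_y^\alpha R|\le Cm^{-(1-b)(|\alpha|-2)}\le C
 \quad(|\alpha|\ge2).
\]
If $|y|>m/2$, then $m+|y|\le3|y|$, and $w^2\le C|y|^{2b}\le C|y|$ because
$2b\le1$. Hence \eqref{V-est} gives
\[
 w|\nabla R|\le Cw|y|^{1-2b}\le C\frac{|y|}{w},\qquad
 w^{|\alpha|}|\partial_y^\alpha R|\le Cw^{|\alpha|}
 \le C\Bigl(\frac{|y|}{w}\Bigr)^{|\alpha|}\quad(|\alpha|\ge2).
\]
This proves \eqref{R-est}.

\medskip
(Step 3) The $2n$ operators
\[
 X_j=\lambda^b(y_j-\tau D_j),\qquad P_j=\lambda^{-b}D_j
\]
commute with $i\partial_s+\frac12\triangle$. From
$(y_j-\tau D_j)U_0(\tau)=U_0(\tau)y_j$ we have, for $\phi\in\calS$,
\[
 X_j\phi_\lambda^{(\tau)}=(y_j\phi)_\lambda^{(\tau)},\qquad
 P_j\phi_\lambda^{(\tau)}=(D_j\phi)_\lambda^{(\tau)} .
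\]
The map $\phi\mapsto\phi_\lambda^{(\tau)}$ preserves the $L^2$ norm, so
\begin{equation}
 \|\psi_s\|_k=\sum_{l=0}^k\ \sum_{Z_1,\dots,Z_l}\|Z_1\cdots Z_l\,g(s)\|,
\label{norm}
\end{equation}
where each $Z_i$ runs over $X_1,\dots,X_n,P_1,\dots,P_n$.

Let $h=Z_1\cdots Z_l\,g$ with $l\le k$. By \eqref{g-eq},
\[
 i\partial_sh+\tfrac12\triangle h-Rh=f,\qquad f=[Z_1\cdots Z_l,R]\,g .
\]
Each $Z_i$ has the form $cy_j+dD_j$ with $|d|\le w$, and
$[cy_j+dD_j,G]=d\,(D_jG)$ for a smooth function $G$. Thus $f$ is a sum of
$2^l-1$ terms $\gamma\,(\partial_y^\alpha R)\,Z'g$, where $|\alpha|\ge1$,
$|\gamma|\le w^{|\alpha|}$, and $Z'$ is a product of $l-|\alpha|$ of the
operators $Z_i$. Moreover,
\[
 \frac{y_j}{w}=\frac{\lambda^{-b}}{w}X_j+\frac{\tau\lambda^b}{w}P_j ,
\]
and both coefficients have modulus at most $1$. By \eqref{R-est} and
\eqref{norm}, the $L^2$ norm of each term of $f$ is therefore at most
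\[
 C\sum_{|\beta|\le|\alpha|}\|(y/w)^\beta Z'g\|\le C\|\psi_s\|_k .
\]
Since $R$ is real, $\frac{d}{ds}\|h\|^2=2\,\mathrm{Im}\,(f,h)$, which gives
$\|h(s)\|\le\|h(s_1)\|+\bigl|\int_{s_1}^s\|f(\sigma)\|\,d\sigma\bigr|$. We sum
over all $h$ and obtain
\[
 \|\psi_s\|_k\le\|\varphi\|_k
 +C\Bigl|\int_{s_1}^s\|\psi_\sigma\|_k\,d\sigma\Bigr|,\qquad s\in I .
\]
By Gronwall's inequality, $\|\psi_{s_0}\|_k\le e^{C|t|}\|\varphi\|_k$. This
proves the Claim, and with it the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We repeat the proof above with $x(s)=x+(s-t)\lambda\xi$ and
$\xi(s)=\lambda\xi$. The inequality $\lambda|\tau|\le Cm$ is now immediate, so
\eqref{w-est} holds. Equation \eqref{g-eq} holds with $\dot\xi=0$. Hence only
the case $|\alpha|=1$ of \eqref{R-est} has to be checked again. As
$\rho-1\le-b$, we have
\[
 |\nabla R(s,y)|=|\nabla V(s,x(s)+y)|\le C(1+|x(s)+y|)^{-b}.
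\]
So $w|\nabla R|\le Cwm^{-b}\le C$ for $|y|\le m/2$, and
$w|\nabla R|\le Cw\le C|y|/w$ for $|y|>m/2$.
\end{proof}

\appendix
\section{Proof of the fact (B)}\label{app}
For completeness we recall the usual approximation argument. Take a real
$\chi\in C_0^\infty(\re^n)$ equal to $1$ on the unit ball. The potentials
$V_\varepsilon(s,y)=\chi(\varepsilon y)V(s,y)$, $0<\varepsilon\le1$, satisfy
Assumption \ref{ass-V} uniformly in $\varepsilon$. On the completion of $\calS$
in any norm $\|\cdot\|_k$, the group $U_0$ is strongly continuous, and
multiplication by $V_\varepsilon(s)$ is bounded and continuous in $s$. Iterating
Duhamel's formula, we get a solution $v_\varepsilon\in C^1(\re;\calS)$ for the
potential $V_\varepsilon$ with $v_\varepsilon(s_1)=f$.

We have $[y_j,\frac12\triangle]=-iD_j$ and
$|\partial_y^\alpha V_\varepsilon|\le C_\alpha(1+|y|)$ for $|\alpha|\ge1$. Hence
\[
 \bigl\|[Y_1\cdots Y_l,\tfrac12\triangle-V_\varepsilon]\phi\bigr\|
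 \le C_k\|\phi\|_k\qquad(l\le k,\ \phi\in\calS),
\]
and the $L^2$ energy estimate with Gronwall's inequality gives
$\|v_\varepsilon(s)\|_k\le e^{C_k'|s-s_1|}\|f\|_k$, uniformly in $\varepsilon$.
Since
$|V_\varepsilon-V_{\varepsilon'}|\le C(\varepsilon+\varepsilon')(1+|y|)^3$, the
$L^2$ energy estimate for $v_\varepsilon-v_{\varepsilon'}$ shows that
$v_\varepsilon$ converges in $L^2$ as $\varepsilon\to0$, locally uniformly in
$s$. Integration by parts gives $\|\phi\|_k^2\le C\|\phi\|\,\|\phi\|_{2k}$, so
the convergence takes place in $C(\re;\calS)$. The limit $v$ solves the equation
with the potential $V$ and $v(s_1)=f$, and the equation shows that
$v\in C^1(\re;\calS)$. \qed

\end{document}
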